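\documentclass[reqno]{amsart}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fb}{\mathfrak{b}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Saddle point asymptotics of inverse subordinators]{Necessary and sufficient conditions for the saddle point asymptotics of densities of inverse subordinators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the subordinators for which the saddle point formula for the density of the inverse subordinator holds uniformly down to the left end of the support. One necessary and sufficient condition is obtained for the density alone, and another for the density together with its derivatives. In both cases the formula, once valid, improves to a complete asymptotic expansion. A non-asymptotic version covers the whole range of levels below the mean. Under the assumptions of Ascione, Savov and Toaldo, their speed of convergence $\sqrt{\ln\lambda/\lambda}$, where $\lambda$ is the natural large parameter, is replaced by $1/\lambda$, and this order is exact. We also find the exact threshold at which their second assumption can be removed.
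\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A subordinator $\sigma$ is a non-decreasing L\'evy process, and its inverse $L$ is the process of its passage times. Inverse subordinators are the random clocks behind many semi-Markov processes and time-nonlocal equations, whose transition kernels are integrals against the density $f(x,t)$ of $L(t)$. This density is rarely explicit. When $\sigma$ is unusually small at time $x$, the saddle point method suggests that
\begin{equation}\label{eq:intro}
f(x,t)\sim\frac{\phi(c)}{c}\,\frac{e^{ct-x\phi(c)}}{\sqrt{-2\pi x\phi''(c)}},\qquad \phi'(c)=\frac tx,
\end{equation}
where $\phi$ is the Laplace exponent of $\sigma$, taken for the moment without drift or killing. For fixed $t/x$, formulae of this kind go back to Daniels \cite{Dan}. The difficulty is uniformity in $c$, which is already needed if $t$ is fixed and $x\to\infty$.

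Several sufficient conditions are known. Jain and Pruitt \cite{JP} studied the lower tail of $\sigma(x)$. Doney and Rivero \cite{DR} proved \eqref{eq:intro} for stochastically compact subordinators. Grzywny, Le\.zaj and Trojan \cite{GLT} obtained the analogous formula for the density of $\sigma(x)$ under a lower scaling condition on $-\phi''$. Cho and Kim \cite{CK} reached the gamma and geometric stable subordinators under assumptions on the L\'evy density. The closest work to ours is that of Ascione, Savov and Toaldo \cite{AST}. Under the conditions \eqref{A1} and \eqref{A2} recalled below, they prove \eqref{eq:intro} and its analogues for all derivatives, with relative error $O(\sqrt{\ln\lambda/\lambda})$, where $\lambda=-xc^2\phi''(c)$.

Here we characterise the subordinators for which these statements hold. Theorem \ref{thm:der} gives a necessary and sufficient condition for the convergence in the main theorem of \cite{AST}. Theorem \ref{thm:dens} does the same for \eqref{eq:intro} alone, which may hold even if $\sigma(x)$ has no density. Theorem \ref{thm:quant} is a quantitative version valid for every $c>0$ and $x>0$. We then deduce explicit results. The error has exact order $1/\lambda$, uniformly on each region considered, under the assumptions of \cite{AST} and for every non-increasing L\'evy density. Condition \eqref{A2} can be dropped if the logarithm in \eqref{A1} is replaced by its square, and no function of smaller order will do.

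The expansion itself comes from Laplace's method, as in \cite{Dan,Jen}. The work lies in showing that a single integral bound supplies all the uniformity required, and in the converse. For the latter we integrate \eqref{eq:intro} in $t$ and show that the total mass comes out too large at a point where the skewness of the tilted law sets a record. The first correction term was used in a related way by Bl\ae sild and Jensen \cite{BJ} to classify the laws with an exact saddle point formula.

The results are stated in Section \ref{sec:main} and proved in Sections \ref{sec:proofs1} and \ref{sec:proofs2}. Section \ref{sec:ex} contains examples. One of them shows that \cite[Theorem 3.8]{AST}, which concerns $c\to0$, needs a further hypothesis.

\section{Preliminaries}

As in \cite{AST}, $x$ is the time of the subordinator and $t$ is its level. Let $\sigma$ be a potentially killed subordinator with Laplace exponent
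\[
\phi(z)=q+\fb z+\phi^\dagger(z),\qquad \phi^\dagger(z)=\int_0^\infty(1-e^{-zy})\,\mu(dy).
\]
We assume throughout that $\mu\neq0$, and write $\bar\mu(y)=\mu((y,\infty))$. Set $L(t)=\inf\{x:\sigma(x)>t\}$ and
\[
f(x,t)=\int_{[0,t]}\bar\mu(t-y)\,\Pb(\sigma(x)\in dy),\qquad G(x,t)=\Pb(\sigma(x)\le t).
\]
Then $f(\cdot,t)$ is the density of $L(t)$ on the event that $\sigma$ crosses $t$ by a finite jump, and it is the whole density if $q=\fb=0$; see \cite[Section 2]{AST}. The Laplace transforms of $f$ and $G$ in $t$ are $z^{-1}\phi^\dagger(z)e^{-x\phi(z)}$ and $z^{-1}e^{-x\phi(z)}$.

For $c>0$ put
\begin{gather*}
v(c)=-\phi''(c),\qquad \kappa(c)=c^2v(c),\qquad \kappa_*(c)=\inf_{s\ge c}\kappa(s),\qquad w=v^{-1/2},\qquad \gamma=\frac{w}{w'},\\
\Delta(c)=\int_{(0,1/c]}y^2\mu(dy),\qquad R_c(b)=\Re\phi(c+ib)-\phi(c)=\int_0^\infty(1-\cos by)e^{-cy}\mu(dy),\\
N_{x,c}(B)=\int_{|b|\le B}e^{-xR_c(b)}\,db .
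\end{gather*}
The tilted law $P_{x,c}(dy)=e^{x\phi(c)-cy}\Pb(\sigma(x)\in dy)$ is a probability measure with mean $x\phi'(c)$ and variance $xv(c)$. Its Fourier transform has modulus $e^{-xR_c}$. Define a probability measure $\Pi_c$ and probability densities $h_{c,y}$, $h_c$ by
\[
\Pi_c(dy)=\frac{1-e^{-cy}}{\phi^\dagger(c)}\mu(dy),\qquad h_{c,y}(u)=\frac{ce^{-cu}}{1-e^{-cy}}\mathbf 1_{[0,y)}(u),\qquad h_c=\int h_{c,y}\,\Pi_c(dy).
\]
Then $\frac12(c+1/y)\le h_{c,y}(0)\le c+1/y$, and
\begin{equation}\label{eq:tilt}
\frac{c}{\phi^\dagger(c)}\,e^{x\phi(c)-ct}f(x,t)=h_c*P_{x,c}(t).
\end{equation}
Our conditions are expressed through the two integrals
\begin{align*}
\cI_1(x,c)&=\sqrt{xv(c)}\int_\R\Big(1+\frac{|b|}{c}\Big)e^{-xR_c(b)}\,db,\\
\cI_0(x,c)&=\sqrt{xv(c)}\int_0^\infty N_{x,c}\Big(c+\frac1y\Big)\Pi_c(dy).
\end{align*}
Note that $\cI_0(x,c)\ge\sqrt{xv(c)}N_{x,c}(c)$. The letters $C$ and $\eta$ denote positive constants which may change from line to line.

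\begin{lem}\label{lem:basic}
Let $c,x,B>0$.
\begin{enumerate}
\item\label{it:v} The function $v$ is decreasing, $|v(z)|\le v(\Re z)$, and $\gamma$ is positive and non-decreasing. In particular, $\kappa\ge\kappa(c)/4$ on $[c/2,c]$.
\item\label{it:phi} We have $|\phi(c+ib)|\le(1+|b|/c)\phi(c)$, and $|\phi(z)|\le2\phi(c)$ for $|z-c|\le c/2$. The same holds for $\phi^\dagger$.
\item\label{it:R} The quantity $R_c(b)$ is non-increasing in $c$, $\sqrt{R_c}$ is subadditive, and, for $u\ge\max\{c,|b|\}$,
\[
\frac{v(c)b^2}{2}\ge R_c(b)\ge\frac{b^2}{3}\int_{(0,1/|b|]}y^2e^{-cy}\mu(dy)\ge\frac{b^2}{9}\Delta(u).
\]
\item\label{it:K} If $c\phi'''(c)\le Kv(c)$, then $R_c(b)\ge v(c)b^2/6$ for $|b|\le c/(2K)$.
\item\label{it:win} For every $b_0$ we have $\int_{|b-b_0|\le B}e^{-xR_c(b)}db\le3N_{x,c}(B)$. Hence $N_{x,c}(\Theta B)\le6\Theta N_{x,c}(B)$ for $\Theta\ge1$.
\item\label{it:ess} We have $\sup_tP_{x,c}([t,t+1/B])\le CN_{x,c}(B)/B$ with an absolute constant $C$.
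\end{enumerate}
\end{lem}

\begin{proof}
Item \eqref{it:v} holds because $v$ is the Laplace transform of $y^2\mu(dy)$, hence log-convex. Item \eqref{it:phi} follows from $|\phi'(z)|\le\phi'(\Re z)\le\phi(\Re z)/\Re z$. For \eqref{it:R}, note that $\sqrt{2R_c(b)}$ is the norm of $1-e^{iby}$ in $L^2(e^{-cy}\mu(dy))$, and that $1-\cos u\ge u^2/3$ for $|u|\le1$. In \eqref{it:K}, Markov's inequality shows that $(0,2K/c]$ carries at least half of the mass of $y^2e^{-cy}\mu(dy)$.

For \eqref{it:win}, the functions $e^{-xR_c}$ and $(1-|b|/B)_+$ are both non-negative and positive definite. So the integral of the first against a translate of the second is largest for the trivial translation. Three such translates majorise the indicator of the interval. Item \eqref{it:ess} is Esseen's concentration inequality \cite{Ess}.
\end{proof}

\begin{lem}\label{lem:I}
\begin{enumerate}
\item[(i)] If $\cI_1(x,c)\le M$, then $x\kappa(c)\ge4/M^2$ and $e^{-2xR_c(b)}\le eM/(1+|b|/c)$ for all $b$.
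\item[(ii)] If $0<r\le c$, $\sqrt{xv(c)}N_{x,c}(r)\le M$ and $e^{-xR_c(b)}\le Mr/|b|$ for all $b\ne0$, then $\cI_1(4x,c)\le C(M)$.
\end{enumerate}
\end{lem}

\begin{proof}
The bound $R_c(b)\le v(c)b^2/2$ gives $\cI_1(x,c)\ge2/\sqrt{x\kappa(c)}$. For $b\ge0$ and $0\le u\le1/\sqrt{xv(c)}$, subadditivity gives $xR_c(b+u)\le2xR_c(b)+1$. Integrating over these $u$ proves the rest of (i).

For (ii), on the interval $|b-2jr|\le r$ we have $(1+|b|/c)e^{-3xR_c(b)}\le C(M)(1+|j|)^{-2}$. Apply Item \eqref{it:win} of Lemma \ref{lem:basic} to the remaining factor $e^{-xR_c}$ and sum over $j\in\mathbb Z$.
\end{proof}

We use the following uniform form of Laplace's classical method.

\begin{lem}\label{lem:Lap}
Let $a,\Psi$ be holomorphic in the unit disc and bounded by $B$, with $a(0)=\Psi(0)=1$. Put $\delta=1/(8B)$. Then $\Re\Psi(\zeta)\ge1/2$ for $|\zeta|\le2\delta$. Moreover, for $\omega\in\{1,i\}$, $\Lambda\ge1$ and $n\ge1$,
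\[
\sqrt{\frac{\Lambda}{2\pi}}\int_{-\delta}^{\delta}a(\omega y)e^{-\Lambda y^2\Psi(\omega y)/2}dy=\sum_{j=0}^{n-1}\frac{\omega^{2j}\big(a\Psi^{-j-1/2}\big)^{(2j)}(0)}{2^jj!\,\Lambda^j}+O(\Lambda^{-n}),
\]
with a constant depending only on $B$ and $n$.
\end{lem}

\begin{proof}
The Schwarz lemma gives $|\Psi(\zeta)-1|\le2B|\zeta|$. So, for real $u$, the function $\zeta\mapsto a(\zeta)e^{-u^2\Psi(\zeta)/2}$ is bounded by $Be^{-u^2/4}$ on $|\zeta|\le2\delta$. Substitute $u=y\sqrt\Lambda$ and expand this function at $\zeta=\omega u/\sqrt\Lambda$ up to order $2n-1$. By Cauchy's estimates the coefficients are $O(e^{-u^2/4})$ and the remainder is $O(\Lambda^{-n}u^{2n}e^{-u^2/4})$. The odd terms integrate to zero. The even terms can be integrated over $\R$ with an error $O(e^{-\eta\Lambda})$, using
\[
\frac1{\sqrt{2\pi}}\int_\R u^{2j}e^{-u^2\Psi/2}du=\frac{(2j)!}{2^jj!}\Psi^{-j-1/2}.\qedhere
\]
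\end{proof}

\section{Main results concerning densities and their derivatives}\label{sec:main}

The relation $t=x\phi'(c)$ is a decreasing bijection between $c\in(0,\infty)$ and the levels $\fb x<t<x\phi'(0^+)$. For $k,l\ge0$ set
\[
J(z)=(-1)^k\phi^\dagger(z)\phi(z)^kz^{l-1},\qquad \cS_{k,l}(x,c)=\frac{J(c)\,e^{x(c\phi'(c)-\phi(c))}}{\sqrt{2\pi xv(c)}}.
\]
With $\Psi_c(\zeta)=\frac{2}{v(c)}\int_0^1(1-u)v(c+u\zeta)du$, put
\[
A_j(c)=\frac{(-1)^j}{2^jj!\,v(c)^j}\,\frac{d^{2j}}{d\zeta^{2j}}\bigg[\frac{J(c+\zeta)}{J(c)}\Psi_c(\zeta)^{-j-1/2}\bigg]_{\zeta=0}.
\]
Thus $A_0=1$ and
\begin{equation}\label{eq:A1}
-A_1=\frac{ww''}{4}+\frac{(w')^2}{12}+ww'\frac{J'}{J}+\frac{w^2J''}{2J}.
\end{equation}
For $n\ge1$ the remainder $\rho_n$, which also depends on $k$ and $l$, is defined by
\begin{equation}\label{eq:exp}
\frac{\partial^k\partial^l}{\partial x^k\partial t^l}f(x,t)\Big|_{t=x\phi'(c)}=\cS_{k,l}(x,c)\bigg(\sum_{j=0}^{n-1}\frac{A_j(c)}{x^j}+\rho_n(x,c)\bigg).
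\end{equation}
The relative error of the saddle point formula is $\cE_{k,l}(x,c)=|\rho_1(x,c)|$. We set it equal to $\infty$ if the derivative does not exist. Finally,
\[
\cE(x,c)=\sup_{s\ge c}\ \max_{l=0,1,2}\cE_{0,l}(x,s)
\]
is the worst relative error for $f$, $\partial_tf$ and $\partial_t^2f$ over $\fb x<t\le x\phi'(c)$.

\subsection{Necessary and sufficient conditions}\label{subsec:iff}

We consider the conditions
\begin{gather}
\limsup_{c\to\infty}\cI_1(x_0,c)<\infty\ \text{ for some }x_0>0,\tag{$\mathbb C_1$}\label{C1}\\
\liminf_{c\to\infty}\kappa(c)>0\quad\text{and}\quad\limsup_{c\to\infty}\cI_0(x_0,c)<\infty\ \text{ for some }x_0>0.\tag{$\mathbb C_0$}\label{C0}
\end{gather}
The first governs the density together with its derivatives.

\begin{thm}\label{thm:der}
For any potentially killed subordinator the following are equivalent.
\begin{enumerate}
\item[(i)] Condition \eqref{C1} holds.
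\item[(ii)] There is a locally bounded function $a_*:(0,\infty)\to(0,\infty)$ such that $\cE(x,a_*(x))\to0$ as $x\to\infty$.
\item[(iii)] For all $k,l\ge0$, $n\ge1$ and $c_0>0$, the coefficients $A_j$ are bounded on $[c_0,\infty)$ and
\[
\sup_{c\ge c_0}|\rho_n(x,c)|=O(x^{-n}),\qquad x\to\infty.
\]
\end{enumerate}
\end{thm}

\begin{rmk}
Statement (ii) is the convergence in \cite[Theorem 3.2]{AST}. It is required here for only one boundary curve $t(x)=x\phi'(a_*(x))$, for only three pairs $(k,l)$, and with no speed.
\end{rmk}

The second condition governs the density alone.

\begin{thm}\label{thm:dens}
For any potentially killed subordinator, and $k=l=0$, the following are equivalent.
\begin{enumerate}
\item[(i)] Condition \eqref{C0} holds.
\item[(ii)] $\cE_{0,0}(x,c)\to0$ as $\min\{x,c\}\to\infty$.
\item[(iii)] For all $n\ge1$ and $c_0>0$, $\sup_{c\ge c_0}|\rho_n(x,c)|=O(x^{-n})$ as $x\to\infty$.
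\end{enumerate}
They imply that
\begin{equation}\label{eq:sc}
\limsup_{c\to\infty}\frac{\phi'''(c)}{|\phi''(c)|^{3/2}}<\infty.
\end{equation}
\end{thm}

\begin{rmk}
The quotient in \eqref{eq:sc} equals $2w'(c)$ and is the skewness of $P_{1,c}$. Its boundedness is self-concordance in the sense of \cite{NN}. Related links between self-concordance and exponential moments appear in \cite{Liu}.
\end{rmk}

The next result is non-asymptotic, and its constants do not depend on the subordinator. It therefore also covers small times and levels close to the mean.

\begin{thm}\label{thm:quant}
For any potentially killed subordinator and any $x_0,c,c_0>0$ the following hold.
\begin{enumerate}
\item[(i)] Assume that $\cI_1(x_0,s)\le M$ for $s\in[c/2,c]$. Then, with $C=C(M,k,l,n)$,
\[
|A_j(c)|\le Cx_0^j\quad(j<n),\qquad |\rho_n(x,c)|\le C\Big(\frac{x_0}{x}\Big)^n\quad(x\ge Cx_0).
\]
\item[(ii)] There are absolute constants $\varepsilon_0,C_0$ with the following property. If $\cE(x,c_0)\le\varepsilon_0$ for all $x\in[x_0,C_0x_0]$, then $\cI_1(32x_0,s)\le C_0$ for all $s\ge2c_0$.
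\item[(iii)] For all $x>0$,
\[
\cE(x,c)\ge\min\Big\{\frac1{10},\ \frac{1}{25\,x\kappa_*(c)}\Big\}.
\]
\end{enumerate}
\end{thm}

\begin{rmk}
Item (i) holds, with the same proof, for $G$ in place of $f$ once the factor $\phi^\dagger$ is removed from $J$. So do Theorem \ref{thm:der}(iii), under \eqref{C1}, and the bounds on $\rho_n$ in Subsection \ref{subsec:expl}. This covers the density $\partial_tG$ of $\sigma(x)$, and the killing and creeping parts $qG$ and $\fb\,\partial_tG$ of the density of $L(t)$.
\end{rmk}

\subsection{Explicit conditions and the exact speed of convergence}\label{subsec:expl}

For monotone L\'evy densities, the function $\kappa$ determines the answer on the whole range.

\begin{thm}\label{thm:mono}
Assume that $\mu$ has a non-increasing density. There is $C=C(k,l,n)$ such that $|\rho_n(x,c)|\le C(x\kappa_*(c))^{-n}$ whenever $x\kappa_*(c)\ge C$. In particular, with an absolute constant $C$,
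\[
\frac{1}{25\,x\kappa_*(c)}\le\cE(x,c)\le\frac{C}{x\kappa_*(c)}\qquad\text{whenever }x\kappa_*(c)\ge C.
\]
Each of \eqref{C0} and \eqref{C1} is equivalent to $\liminf_{c\to\infty}\kappa(c)>0$.
\end{thm}

For general L\'evy measures, recall the conditions of \cite{AST}:
\begin{gather}
\liminf_{c\to\infty}\frac{c^2\Delta(c)}{\ln c}>0,\tag{$\mathbb A_1$}\label{A1}\\
\limsup_{c\to\infty}\frac{c\phi'''(c)}{v(c)}<\infty,\tag{$\mathbb A_2$}\label{A2}\\
K_0:=\limsup_{c\to0}\frac{c\phi'''(c)}{v(c)}<\infty.\tag{$\mathbb A_2'$}\label{A2'}
\end{gather}

\begin{thm}\label{thm:expl}
\begin{enumerate}
\item[(i)] Under \eqref{A2}, condition \eqref{C1} holds if and only if there are $x_0,M>0$ such that $e^{-x_0R_c(b)}\le Mc/|b|$ for all $c\ge1$ and $b\ne0$.
\item[(ii)] Assume \eqref{A1} and let $I\subseteq(0,\infty)$ be an interval. Assume also \eqref{A2} if $\sup I=\infty$, and \eqref{A2'} with $K_0<2$ if $\inf I=0$. Then there is $C=C(\phi,I,k,l,n)$ such that
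\[
|\rho_n(x,c)|\le C\,(x\kappa(c))^{-n}\qquad\text{whenever }c\in I\text{ and }\min\{x,x\kappa(c)\}\ge C.
\]
\item[(iii)] If $\liminf_{c\to\infty}c^2\Delta(c)/\ln^2c>0$, then \eqref{C1} holds. On the other hand, for every function $\omega(c)=o(\ln^2c)$ there is a subordinator with $c^2\Delta(c)\ge\omega(c)$ for large $c$ for which both \eqref{C0} and \eqref{C1} fail.
\end{enumerate}
\end{thm}

\subsubsection{Discussion and comparison to existing results}

Theorem numbers for \cite{AST} refer to the arXiv version. Under \eqref{A1} and \eqref{A2}, \cite[Theorem 3.2]{AST} gives
\[
\cE(x,a_*)=O\bigg(\sup_{c\ge a_*}\sqrt{\frac{\ln(x\kappa(c))}{x\kappa(c)}}\bigg)=O\bigg(\sqrt{\frac{\ln x}{x\ln a_*}}\bigg).
\]
Theorems \ref{thm:expl}(ii) and \ref{thm:quant}(iii) give instead the two-sided estimate
\[
\cE(x,a_*)\asymp\frac{1}{x\kappa_*(a_*)}=O\Big(\frac1{x\ln a_*}\Big).
\]
The upper bound holds for all $k,l$, and needs only that $x$ exceeds a constant. On compact ranges of $c$, the speed $\sqrt{\ln x/x}$ of \cite[Theorem 3.6]{AST} becomes $1/x$. Theorem \ref{thm:expl}(iii) shows that \eqref{A2} cannot simply be deleted from \cite[Theorem 3.2]{AST}. Theorem \ref{thm:expl}(i) shows that, in its presence, the right replacement for \eqref{A1} is a uniform version of the Hartman--Wintner condition \cite{HW}.

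As $c\to0$, the inequality $K_0<2$ holds, for example, if $\int y^2\mu(dy)<\infty$, since then $K_0=0$. It cannot be replaced by $K_0<\infty$; see Subsection \ref{subsec:counter}.

Theorem \ref{thm:mono} applies to all complete Bernstein functions with $\mu\neq0$. It also shows that \eqref{C1} holds for every non-degenerate self-decomposable subordinator, since then $\mu(dy)=y^{-1}m(y)dy$ with $m$ non-increasing and $\kappa(c)\to m(0^+)>0$. This includes the gamma subordinator, for which \eqref{A1} fails; compare \cite{CK}. Under the lower scaling condition of \cite{GLT}, their Lemma 3.1 gives $R_c(b)\ge\eta b^2v(\max\{c,|b|\})$. Hence Theorem \ref{thm:quant}(i) applies with $x_0=C/\kappa(c)$ for large $c$, and turns the $o(1)$ of \cite[Theorem 3.3]{GLT} into a complete expansion.

Condition \eqref{C0} is akin to a uniform version of Hypothesis (H) of \cite{DR}. Our converse statements concern regions containing all levels $\fb x<t\le t(x)$. We make no claim of necessity for regions in which $c$ stays bounded, which are also treated in \cite{DR}.

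\section{Proofs of results in Subsection \ref{subsec:iff}}\label{sec:proofs1}

\subsection{Proof of Theorem \ref{thm:quant}(i)}

We first treat a neighbourhood of the saddle point.

\begin{prop}\label{prop:central}
Let $0<r\le c/2$ and $v(c-r)\le Bv(c)$. There is $\delta=\delta(B,k,l)\in(0,1)$ such that $R_c(b)\ge v(c)b^2/4$ for $|b|\le\delta r$. With constants depending only on $B,k,l,n$, we have $|A_j(c)|\le C(r^2v(c))^{-j}$ for $j<n$ and, if $\Lambda:=xr^2v(c)\ge1$,
\begin{equation}\label{eq:central}
\sqrt{\frac{xv(c)}{2\pi}}\int_{|b|\le\delta r}\frac{J(c+ib)}{J(c)}e^{-x(\phi(c+ib)-\phi(c)-ib\phi'(c))}db=\sum_{j=0}^{n-1}\frac{A_j(c)}{x^j}+O(\Lambda^{-n}).
\end{equation}
If, in addition, $\cT(x',c)<\infty$ for some $x'<x$, where
\[
\cT(x,c)=\sqrt{xv(c)}\int_{|b|\ge\delta r}\Big(1+\frac{|b|}{c}\Big)^{k+l+1}e^{-xR_c(b)}db,
\]
then $|\rho_n(x,c)|\le C\Lambda^{-n}+\cT(x,c)$.
\end{prop}

\begin{proof}
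By Taylor's formula, $\phi(c+ib)-\phi(c)-ib\phi'(c)=v(c)b^2\Psi_c(ib)/2$. By Lemma \ref{lem:basic}, the functions $\Psi_c(r\zeta)$ and $J(c+r\zeta)/J(c)$ are bounded in the unit disc in terms of $B,k,l$. Lemma \ref{lem:Lap} with $\omega=i$, together with Cauchy's estimates, gives all claims up to \eqref{eq:central}.

Next, $|J(c+ib)/J(c)|\le(1+|b|/c)^{k+l+1}$. If $\cT(x',c)<\infty$, then $P_{x,c}$ has a bounded continuous density, so $f(x,\cdot)$ is continuous by \eqref{eq:tilt}. Laplace inversion along $\Re z=c$ thus holds pointwise, and may be differentiated under the integral sign. Hence the derivative in \eqref{eq:exp}, divided by $\cS_{k,l}$, equals the left-hand side of \eqref{eq:central} with the integral taken over $\R$.
\end{proof}

Either integral condition produces an admissible radius $r$.

\begin{lem}\label{lem:radius}
Assume one of the following:
\begin{enumerate}
\item[(a)] $\cI_1(x_0,s)\le M$ for $s\in[c/2,c]$;
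\item[(b)] $\cI_0(x_0,s)\le M$ for $s\in[c/2,c]$, and $x_0\kappa_*(c/2)\ge1/M$.
\end{enumerate}
Then there are $B$ and $\delta_1\in(0,1]$, depending only on $M$, such that $r=\delta_1/\sqrt{x_0v(c)}$ satisfies $r\le c/2$ and $v(c-r)\le Bv(c)$.
\end{lem}

\begin{proof}
Write $\varsigma(s)=\sqrt{x_0v(s)}$ and $s^+=s+1/\varsigma(s)$. For $y\le\varsigma(s)$ we have $e^{-sy}\le e\cdot e^{-s^+y}$. Also, $x_0\int_{y>\varsigma(s)}e^{-sy}\mu(dy)\le1$. Therefore
\[
x_0R_s(b)\le\frac e2\,\varsigma(s^+)^2b^2+2 .
\]
Let $s\in[c/2,c]$. In case (a), inserting this bound into $\cI_1$ gives $\varsigma(s)\le C\varsigma(s^+)$. In case (b) we have $s^+\le(1+\sqrt M)s$, hence $s\,\varsigma(s^+)\ge\eta$. The interval $|b|\le s$ then carries a fixed proportion of the Gaussian integral, and $\varsigma(s)N_{x_0,s}(s)\le M$ gives the same bound. So in both cases $v(s)\le Bv(s^+)$.

If $(c/2)^+\ge c$, take $s=c/2$. Otherwise, by continuity, take $s\in(c/2,c)$ with $s^+=c$. Then $v(s)\le Bv(c)$ and
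\[
\frac c2\ge c-s\ge\min\Big\{\frac c2,\frac1{\sqrt B\,\varsigma(c)}\Big\}.
\]
Finally, $c\,\varsigma(c)\ge\eta$, by Lemma \ref{lem:I}(i) in case (a) and by assumption in case (b). So $c-s\ge\delta_1/\varsigma(c)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quant}(i)]
Apply Proposition \ref{prop:central} with the radius of Lemma \ref{lem:radius}, so that $\Lambda=\delta_1^2x/x_0$. It remains to bound $\cT$.

Suppose that $x_0R_c(b)\le p^{-2}$ for some $b\ge\delta r$ and some integer $p\geq1$. By subadditivity, $x_0R_c\le3$ on the disjoint intervals $[jb,jb+\delta r)$, $1\le j\le p$. Hence $M\ge e^{-3}p\,\delta\delta_1$, which bounds $p$. Thus $x_0R_c(b)\ge\eta$ for $|b|\ge\delta r$.

Put $d=k+l+1$. By Lemma \ref{lem:I}(i), $(1+|b|/c)^de^{-2dx_0R_c(b)}\le(eM)^d$. For $x\ge(2d+1)x_0$ we obtain
\[
\cT(x,c)\le(eM)^dM\sqrt{x/x_0}\;e^{-\eta(x/x_0-2d-1)}\le C(x_0/x)^n.\qedhere
\]
\end{proof}

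\subsection{Proof of Theorem \ref{thm:quant}(ii) and (iii)}\label{subsec:nec}

If $f^\dagger$ corresponds to $\phi^\dagger$, then $f(x,t)=e^{-qx}f^\dagger(x,t-\fb x)$. Hence $\cE_{0,l}$, $\cI_0$ and $\cI_1$ depend only on $\mu$. In this subsection we may therefore assume that $q=\fb=0$. We write $J(z)=\phi(z)/z$.

\begin{proof}[Proof of Theorem \ref{thm:quant}(iii)]
Let $\varepsilon=\cE(x,c)\le1/10$. On $(0,x\phi'(c)]$ the functions $f$, $\partial_tf$ and $\partial^2_tf$ are positive. The quotient $u=f/\partial_tf$ satisfies
\[
\frac9{11s}\le u(x\phi'(s))\le\frac{11}{9s}\quad(s\ge c),\qquad |u'|=\bigg|1-\frac{f\,\partial_t^2f}{(\partial_tf)^2}\bigg|\le\frac{4\varepsilon}{(1-\varepsilon)^2}\le5\varepsilon .
\]
Comparing the values of $u$ at $x\phi'(s)$ and $x\phi'(2s)$, we get
\[
\frac1{5s}\le5\varepsilon x\big(\phi'(s)-\phi'(2s)\big)\le5\varepsilon xsv(s).
\]
Thus $25\varepsilon x\kappa(s)\ge1$ for all $s\ge c$.
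\end{proof}

In this proof $u(0^+)=0$, so $u(t)\le t/2$ and $f(x,0^+)=0$. We record the consequence:
\begin{equation}\label{eq:convex}
\text{if $\cE(x,c)\le\tfrac1{10}$, then $f(x,\cdot)$, extended by $0$, is convex on $(-\infty,x\phi'(c))$.}
\end{equation}

Next, put $D(c,s)=\int_c^s(u-c)v(u)du\ge0$ and $F=h_c*P_{x,c}$. By \eqref{eq:tilt},
\begin{equation}\label{eq:F}
F(x\phi'(s))=\frac{f(x,x\phi'(s))}{\cS_{0,0}(x,s)}\cdot\frac{J(s)}{J(c)}\,\frac{e^{-xD(c,s)}}{\sqrt{2\pi xv(s)}}.
\end{equation}
The function $F$ is a probability density. So, if $\cE_{0,0}(x,s)\le\varepsilon\le1/2$ for all $s\ge c_0$, the substitution $t=x\phi'(s)$ gives
\begin{equation}\label{eq:mass}
\int_{c_0}^\infty\frac{J(s)}{J(c)}\sqrt{\frac{xv(s)}{2\pi}}\,e^{-xD(c,s)}ds\le1+2\varepsilon\qquad\text{for every }c>0.
\end{equation}
The next lemma is the key to the converse statements. Put
\[
\theta(c)=-\frac{cJ'(c)}{J(c)}=1-\frac{c\phi'(c)}{\phi(c)}\in(0,1].
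\]

\begin{lem}\label{lem:key}
For each $K\ge1$ there are $\varepsilon_K\in(0,1/10]$ and $X_K\ge4$, depending only on $K$, with the following property. Suppose that $w''(c)\ge0$, that $c-\gamma(c)/(2K)\ge c_0>0$, and that $w'\le Kw'(c)$ on $[c-\gamma(c)/(2K),c]$. Suppose also that $\cE_{0,0}(x,s)\le\varepsilon_K$ for $x=X_Kw'(c)^2$ and all $s\ge c_0$. Then $\theta(c)\gamma(c)\ge c/13$.
\end{lem}

\begin{proof}
Put $r=\gamma(c)/(16K)$, so that $4r\le c/2$. We have $w(c-4r)\ge\frac34w(c)$, hence $|v(z)|\le2v(c)$ for $|z-c|\le4r$. By the Schwarz lemma, $|v(z)/v(c)-1|\le3/4$ for $|z-c|\le r$. So the functions
\[
a(\zeta)=\frac{J(c+r\zeta)}{J(c)}\sqrt{\frac{v(c+r\zeta)}{v(c)}},\qquad\Psi(\zeta)=\frac2{v(c)}\int_0^1u\,v(c+ur\zeta)du
\]
are holomorphic in the unit disc and bounded by an absolute constant. Moreover,
\[
xD(c,c+r\zeta)=\tfrac12\Lambda\zeta^2\Psi(\zeta),\qquad\Lambda=xr^2v(c)=\frac{X_K}{256K^2}.
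\]
Differentiating twice, we find that
\[
(a\Psi^{-3/2})''(0)=r^2\Big(\frac{w''}{2w}+\frac{(w')^2}{6w^2}+\frac{2w'J'}{wJ}+\frac{J''}{J}\Big)(c)=-2r^2v(c)A_1(c),
\]
with $A_1$ as in \eqref{eq:A1}. Apply Lemma \ref{lem:Lap}, with $\omega=1$ and $n=2$, to the part $|s-c|\le\delta r$ of \eqref{eq:mass}. Provided that $X_K\ge256K^2$, this gives
\[
-A_1(c)/x\le2\varepsilon_K+CK^4X_K^{-2}
\]
with $C$ absolute.

Suppose now that $\theta(c)\gamma(c)<c/13$. The function $J$ is the Laplace transform of $\bar\mu$, so $J''\ge0$. As $w''(c)\ge0$, formula \eqref{eq:A1} yields
\[
-A_1(c)\ge w'(c)^2\Big(\frac1{12}-\frac{\theta(c)\gamma(c)}{c}\Big)\ge\frac{w'(c)^2}{156}.
\]
Hence $1/(156X_K)\le2\varepsilon_K+CK^4X_K^{-2}$. This is false if we first choose $X_K$ large and then $\varepsilon_K$ small.
\end{proof}

Once $w'$ is bounded, the upper half of the saddle point formula controls $\cI_0$.

\begin{lem}\label{lem:upper}
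Suppose that $w(c)\le\beta c$ and $w'\le\beta$ on $[c,\infty)$. Let $x\ge4\beta^2$, and suppose that $\cE_{0,0}(x,s)\le1$ for all $s\ge c/2$. Then $\cI_0(2x,c)\le C$ with $C$ absolute.
\end{lem}

\begin{proof}
Write $P=P_{x,c}$, $m=x\phi'(c)$ and $\varsigma=\sqrt{xv(c)}$. We first show that $F\le3/\varsigma$.

For $s\ge c$ put $\xi=\beta(s-c)/w(c)$. Then $J(s)\le J(c)$, $w(s)\le(1+\xi)w(c)$ and
\[
xD(c,s)\ge\beta^2D(c,s)\ge\int_0^\xi\frac{y\,dy}{(1+y)^2}\ge\ln(1+\xi)-1 .
\]
For $s\in[c/2,c]$ we have $J(s)\le2J(c)$ and $w(s)\le w(c)$. In both cases \eqref{eq:F} gives $F(x\phi'(s))\le3/\varsigma$. Since $x\kappa(c)\ge4$, we have $x\phi'(c/2)-m\ge xv(c)c/2\ge\varsigma$. Also $F=0$ on $(-\infty,0]$, because $\kappa\ge\beta^{-2}$ on $[c,\infty)$ forces $\mu$ to be infinite. So $F\le3/\varsigma$ on $(-\infty,m+\varsigma]$.

Differentiating the Laplace transform of $P$ gives $yP(dy)=(\nu*P)(dy)$, where $\nu(dy)=xye^{-cy}\mu(dy)$ has mass $m$. Since $h_c$ is a non-increasing density on $[0,\infty)$, we have $uh_c(u)\le1$. Hence the bounded function $F_p=\min\{h_c,p\}*P\le F$ satisfies
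\[
tF_p(t)\le1+\nu*F_p(t)\le1+m\sup F_p .
\]
If $\sup F_p>3/\varsigma$, the supremum is approached on $(m+\varsigma,\infty)$. Then $(m+\varsigma)\sup F_p\le1+m\sup F_p$, a contradiction. Letting $p\to\infty$, we obtain $F\le3/\varsigma$ on $\R$.

Now let $S,S'$ be independent with law $P$, and put $B=c+1/y$. We have $h_{c,y}\ge B/(2e)$ on $[0,1/B]$. By symmetry and Parseval's identity,
\[
\Eb\,h_{c,y}(S'-S)\ge\frac{B}{4e}\,\Eb(1-B|S'-S|)_+=\frac1{8\pi e}\int_\R\Big(\frac{\sin(b/2B)}{b/2B}\Big)^2e^{-2xR_c(b)}db\ge\eta N_{2x,c}(B).
\]
Integrate this against $\Pi_c(dy)$ and use $\Eb\,h_c(S'-S)=\Eb F(S')\le3/\varsigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quant}(ii)]
Take $\varepsilon_0=\min\{\varepsilon_1,10^{-4}\}$ and $C_0\ge X_1$, and put $\beta=\sqrt{x_0}$. By Item (iii) of the theorem, $x_0\kappa(s)\ge400$ for $s\ge c_0$, that is, $w(s)\le\beta s/20$.

We first bound $w'$. By the mean value theorem there is $c_1\in[c_0,2c_0]$ with $w'(c_1)\le\beta/10$. Suppose that $w'$ reaches the value $\beta$ on $[c_1,\infty)$, and let $c$ be the first point where it does. Then $w''(c)\ge0$. As $\gamma$ is non-decreasing,
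\[
w(c_1)=\gamma(c_1)w'(c_1)\le\gamma(c)\beta/10=w(c)/10.
\]
Since $w'\le\beta$ on $[c_1,c]$, it follows that $c-c_1\ge\frac9{10}\gamma(c)$. Lemma \ref{lem:key} with $K=1$ now gives $\gamma(c)\ge c/13$, whereas $\gamma(c)=w(c)/\beta\le c/20$. Hence $w'\le\beta$ on $[2c_0,\infty)$, and Lemma \ref{lem:upper} yields
\begin{equation}\label{eq:I0}
\cI_0(8x_0,c)\le C,\qquad c\ge2c_0 .
\end{equation}

We next prove that the Fourier transform decays. Let $U$ be the potential measure of $\sigma$, whose Laplace transform is $1/\phi$. Then $G(x_0,\cdot)=U*f(x_0,\cdot)$, so by \eqref{eq:convex} the function $G(x_0,\cdot)$ is convex on $(-\infty,x_0\phi'(c_0))$. Fix $c\ge2c_0$ and $|b|\ge4c$, and put
\[
s=\sqrt{c|b|}\ge2c,\qquad\tau=\pi/|b|,\qquad T=x_0\phi'(c),\qquad P=P_{x_0,s}.
\]
We have $x_0\phi'(c_0)-T\ge x_0\kappa(c)/(2c)>\tau$. Convexity therefore gives $P(E+\tau)\ge e^{-s\tau}P(E)$ for Borel sets $E\subseteq[0,T]$. Thus $P$ dominates both the measure $e^{-s\tau}P|_{[0,T]}$ and its translate by $\tau$, and hence their average. The Fourier transform of this average vanishes at $b$, so
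\[
e^{-x_0R_s(b)}\le1-e^{-s\tau}P([0,T])\le s\tau+P((T,\infty)).
\]
The distance from the mean of $P$ to $T$ is $d=x_0\int_c^sv$. It satisfies $d\ge x_0v(s)s/2$ and $d\ge x_0cv(2c)\ge1/c$. By Chebyshev's inequality, $P((T,\infty))\le x_0v(s)/d^2\le2c/s$. Consequently,
\[
e^{-x_0R_c(b)}\le e^{-x_0R_s(b)}\le(\pi+2)\sqrt{c/|b|}.
\]
For $|b|<4c$ the resulting bound is trivial. Together with \eqref{eq:I0}, Lemma \ref{lem:I}(ii) with $r=c$ and $x=8x_0$ gives $\cI_1(32x_0,c)\le C$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:der}}

For $s\le c$ we have $R_s\ge R_c$, and so
\begin{equation}\label{eq:extend}
\cI_1(x,s)\le\frac cs\sqrt{\frac{v(s)}{v(c)}}\,\cI_1(x,c),\qquad\cI_0(x,s)\le\frac{\phi^\dagger(c)}{\phi^\dagger(s)}\sqrt{\frac{v(s)}{v(c)}}\,\cI_0(x,c).
\end{equation}
Under \eqref{C1}, the function $\cI_1(x_0,\cdot)$ is therefore bounded on every half-line $[c_0/2,\infty)$. So (i) implies (iii) by Theorem \ref{thm:quant}(i). Clearly (iii) implies (ii).

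Assume (ii). Choose $x_0$ so that $\cE(x,a_*(x))\le\varepsilon_0$ for $x\ge x_0$, and let $c_0$ be the supremum of $a_*$ on $[x_0,C_0x_0]$. Then Theorem \ref{thm:quant}(ii) gives \eqref{C1}.\qed

\subsection{Proof of Theorem \ref{thm:dens}}

Clearly (iii) implies (ii). We prove the two remaining implications.

\begin{proof}[Proof that {\rm(i)} implies {\rm(iii)}]
Fix $c_0>0$. By \eqref{eq:extend}, case (b) of Lemma \ref{lem:radius} holds for all $c\ge c_0$ with a single constant $M$. Let $r(c)=\delta_1/\sqrt{x_0v(c)}$ be the resulting radius. It increases continuously to infinity. Given $|b|\ge\delta r(c)$, choose $s\ge c$ with $\delta r(s)=|b|$. By Proposition \ref{prop:central},
\begin{equation}\label{eq:cramer}
R_c(b)\ge R_s(b)\ge v(s)b^2/4=\frac{\delta^2\delta_1^2}{4x_0}=:\eta_0.
\end{equation}

The inversion integral need not converge absolutely, so we smooth. Let $\psi$ be a Schwartz function whose Fourier transform takes values in $[0,1]$, equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Put $\psi_B(u)=B\psi(Bu)$. Let $x\ge x_0$, $\Theta\ge1$ and $y>0$, and write
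\[
B=\Theta(c+1/y),\qquad F_y=h_{c,y}*P_{x,c},\qquad t=x\phi'(c).
\]
The total variation of $h_{c,y}$ is at most $2B/\Theta$. By Item \eqref{it:ess} of Lemma \ref{lem:basic},
\[
|F_y(t)-F_y(t-u)|\le\frac{2B}{\Theta}\sup_{t'}P_{x,c}([t',t'+|u|])\le\frac C\Theta(1+B|u|)N_{x,c}(B).
\]
Hence $|F_y(t)-F_y*\psi_B(t)|\le CN_{x,c}(B)/\Theta$. By \eqref{eq:cramer} and Item \eqref{it:win} of Lemma \ref{lem:basic},
\[
Z_y:=\int_{\delta r(c)\le|b|\le2B}e^{-xR_c(b)}db\le12\,\Theta\,e^{-\eta_0(x-x_0)}N_{x_0,c}(c+1/y).
\]
Moreover, $N_{x,c}(B)\le C/\sqrt{xv(c)}+Z_y$. The value $F_y*\psi_B(t)$ differs by at most $Z_y$ from the Fourier inversion integral of $F_y$ restricted to $|b|\le\delta r(c)$.

Integrate these estimates against $\Pi_c(dy)$ and use \eqref{eq:tilt}. The Fourier transform of $h_c$ is $J(c+ib)/J(c)$. So $f(x,t)/\cS_{0,0}(x,c)$ differs from the left-hand side of \eqref{eq:central} by at most
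\[
\frac C\Theta+C\,\Theta\sqrt x\,e^{-\eta_0x}\,\cI_0(x_0,c).
\]
The choice $\Theta=e^{\eta_0x/2}$ makes this exponentially small, uniformly in $c\ge c_0$. Since $\Lambda=\delta_1^2x/x_0$, statement (iii) follows from \eqref{eq:central}.
\end{proof}

\begin{proof}[Proof that {\rm(ii)} implies {\rm(i)} and \eqref{eq:sc}]
As in Subsection \ref{subsec:nec}, we assume that $q=\fb=0$. Let $\Theta\ge2$ be an absolute constant, fixed at the end, and put $K=\Theta^{14}$. Choose $x_0,c_0$ so that $\cE_{0,0}(x,s)\le\min\{\varepsilon_1,\varepsilon_K\}$ for $x\ge x_0$ and $s\ge c_0$.

It suffices to show that $w'$ is bounded on $[c_0,\infty)$, which is \eqref{eq:sc}. Indeed, then $w'(s)\le\beta$ and $w(s)\le\beta s$ there for some $\beta$. So $\kappa_*(c_0)\ge\beta^{-2}$, and Lemma \ref{lem:upper} gives the rest of \eqref{C0}.

Suppose that $w'$ is unbounded. For large $\beta$, let $c$ be the first point of $[c_0,\infty)$ where $w'=\beta$. Then $c\to\infty$ as $\beta\to\infty$, and $w''(c)\ge0$. All statements below hold for $\beta$ large enough. On $[c_0,c]$ we have $w(s)\le w(c_0)+\beta(s-c_0)\le\beta s$. In particular, $\gamma(c)\le c$. Lemma \ref{lem:key}, applied with the parameter $1$, gives
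\begin{equation}\label{eq:record}
\theta(c)\ge\frac1{13},\qquad\gamma(c)\ge\frac c{13}.
\end{equation}

Put $a=c/\Theta$. We claim that $\gamma(s)>s/14$ on $[a,c]$. If not, let $s_1$ be the largest point of $[a,c]$ with $\gamma(s_1)=s_1/14$. On $[s_1,c]$ we have $w'/w\le14/s$, so $w(s_1)\ge w(c)/K$. As $\gamma(s_1)\le\gamma(c)$, it follows that $w'(s_1)\ge\beta/K$.

Now $\gamma'=1-ww''/(w')^2$ and $\gamma>0$, so $w''$ cannot be negative on the whole of $[s_1-\gamma(s_1),s_1]$. Let $s_2$ be the largest point of this interval with $w''(s_2)\ge0$. On $(s_2,s_1]$ we have $w''<0$ and $\gamma'>1$. Hence $w'(s_2)\ge\beta/K$ and $\gamma(s_2)\le s_2/14$. Since $w'\le\beta$ on $[c_0,c]$, Lemma \ref{lem:key} applies at $s_2$ with the parameter $K$. It gives $\gamma(s_2)\ge s_2/13$, a contradiction. The claim is proved, and it shows that
\begin{equation}\label{eq:doubling}
s\mapsto s^{28}v(s)\text{ is non-decreasing on }[a,c].
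\end{equation}

Define $x$ by $1/x=c\int_a^cv$. By \eqref{eq:doubling} and \eqref{eq:record},
\[
1/x\le c^2v(a)\le\Theta^{28}\kappa(c)\le169\,\Theta^{28}\beta^{-2},
\]
so $x\to\infty$ as $\beta\to\infty$. For $s\in[a,2a]$ we have $xD(c,s)\le1$ and $v(s)\ge2^{-28}v(a)$. Furthermore, as $\phi(c)\geq\phi(c_0)>0$,
\[
\phi(s)\ge\phi(s)-s\phi'(s)=\theta(c)\phi(c)-\int_s^cuv(u)du\ge\frac{\phi(c)}{13}-\frac1x\ge\frac{\phi(c)}{14}.
\]
Hence $J(s)/J(c)\ge c/(28a)$ on $[a,2a]$. Restricting \eqref{eq:mass} to this interval gives $xc^2v(a)\le C_1$, where $C_1\ge1$ is absolute and independent of $\Theta$.

Put $\zeta=1/(2C_1)$ and assume that $\Theta\ge2C_1$. By the definition of $x$ and \eqref{eq:doubling},
\[
v(a)\le\frac{C_1}{c}\int_a^cv\le C_1\big(\zeta v(a)+v(\zeta c)\big)\le\frac{v(a)}2+C_1\zeta^{-28}v(c).
\]
Thus $v(a)\le(2C_1)^{29}v(c)$. On the other hand, $w(a)\le\beta a$ and $w(c)\ge\beta c/13$, so $v(a)\ge(\Theta/13)^2v(c)$. Taking $\Theta=13(2C_1)^{15}$ gives a contradiction.
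\end{proof}

\section{Proofs of results in Subsection \ref{subsec:expl}}\label{sec:proofs2}

Item \eqref{it:K} of Lemma \ref{lem:basic} and Lemma \ref{lem:I}(ii), with $r=c/(2K)$ and $K\ge1$, give the following criterion:
\begin{equation}\label{eq:crit}
c\phi'''(c)\le Kv(c)\quad\text{and}\quad\sup_{b}\frac{|b|}{c}e^{-xR_c(b)}\le M\qquad\Longrightarrow\qquad\cI_1(4x,c)\le C(K,M).
\end{equation}

\subsection{Proof of Theorem \ref{thm:mono}}

A non-increasing function vanishing at infinity is a mixture of indicators of intervals $(0,a)$. For such an indicator,
\[
c\int_0^ay^3e^{-cy}dy\le3\int_0^ay^2e^{-cy}dy,\qquad\int_0^a(1-\cos by)dy\ge\eta\int_0^a\min\{1,b^2y^2\}dy .
\]
Apply the first inequality to the density $m$ of $\mu$, and the second to $e^{-cy}m(y)$. We get $c\phi'''(c)\le3v(c)$ and $R_c(b)\ge\eta\int\min\{1,b^2y^2\}e^{-cy}\mu(dy)$. For $|b|\ge2c$ it follows that
\begin{align*}
\kappa_*(c)\ln\frac{|b|}{2c}&\le\int_{2c}^{|b|}uv(u)du=\int_0^\infty\int_{2cy}^{|b|y}se^{-s}ds\,\mu(dy)\\
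&\le4\int_0^\infty\min\{1,b^2y^2\}e^{-cy}\mu(dy)\le CR_c(b).
\end{align*}
By \eqref{eq:crit}, $\cI_1(x,c)\le C$ whenever $x\kappa_*(c)\ge C$, with $C$ absolute. Since $\kappa_*(c/2)\ge\kappa_*(c)/4$, Theorem \ref{thm:quant}(i) applies with $x_0=4C/\kappa_*(c)$. This gives the upper bounds, and the lower bound is Theorem \ref{thm:quant}(iii).

We have also shown that $\liminf_{c\to\infty}\kappa(c)>0$ implies \eqref{C1}. In turn, \eqref{C1} implies \eqref{C0} by Theorems \ref{thm:der} and \ref{thm:dens}, and \eqref{C0} contains the condition on $\kappa$.\qed

\subsection{Proof of Theorem \ref{thm:expl}}

\begin{proof}[Proof of {\rm(i)}]
Sufficiency follows from \eqref{eq:crit}. Necessity follows from \eqref{eq:extend} and Lemma \ref{lem:I}(i).
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
By \eqref{A1} and Item \eqref{it:R} of Lemma \ref{lem:basic},
\begin{equation}\label{eq:RA1}
R_c(b)\ge\eta\,\frac{b^2}{u^2}\ln(e+u),\qquad u=\max\{1,c,|b|\}.
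\end{equation}
Hence, for $x_0$ large, $\cI_1(x_0,\cdot)$ is bounded on compact subsets of $(0,\infty)$. On such sets the claim follows from Theorem \ref{thm:quant}(i).

Assume \eqref{A2} and let $c\ge3$. Then $v(c/2)\le Bv(c)$, so Proposition \ref{prop:central} applies with $r=c/2$ and $\Lambda=x\kappa(c)/4$. By \eqref{eq:RA1}, $R_c(b)\ge\eta\ln(c+|b|)$ for $|b|\ge\delta r$. For large $x$ this gives
\[
\cT(x,c)\le C\sqrt{x\kappa(c)}\,c^{-\eta x}\le C(x\kappa(c))^{-n},
\]
where the last step uses $\kappa(c)\le2\phi(c)\le Cc$.

Finally, assume that $K_0<2$. Choose $\alpha>0$ and $s_0\le1$ such that $s\phi'''(s)\le(2-\alpha)v(s)$ on $(0,s_0]$. Then $s^{-\alpha}\kappa(s)$ is non-decreasing on this interval. Let $c\le s_0$. For $c\le|b|\le s_0/4$, Item \eqref{it:K} of Lemma \ref{lem:basic} gives
\[
R_c(b)\ge R_{4|b|}(b)\ge\frac{\kappa(4|b|)}{96}\ge\eta\,\kappa(c)\ln\frac{|b|}{c}.
\]
For $|b|\ge s_0/4$ the same final bound follows from \eqref{eq:RA1}, because $\kappa(c)\le Cc^\alpha$. By \eqref{eq:crit}, $\cI_1(x,c)\le C$ whenever $x\kappa(c)\ge C$. Now apply Theorem \ref{thm:quant}(i) with $x_0=4C/\kappa(c)$.
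\end{proof}

\begin{proof}[Proof of {\rm(iii)}]
Let $c$ be large and put $r=c/(4\ln c)$. Then
\[
\int_{y>1/r}y^2e^{-cy}\mu(dy)\le c^{-2}v(c/2)\le c^{-2}v(1),\qquad v(c)\ge\frac{\Delta(c)}{e}\ge\eta\,\frac{\ln^2c}{c^2}.
\]
So $(0,1/r]$ carries at least half of $v(c)$, and $R_c(b)\ge v(c)b^2/6$ for $|b|\le r$. By Item \eqref{it:R} of Lemma \ref{lem:basic}, $R_c(b)\ge\eta(b/r)^2$ for $r\le|b|\le c$, and $R_c(b)\ge\eta\ln^2|b|$ for $|b|\ge c$. In both cases $R_c(b)\ge\eta\ln(|b|/r)$. Lemma \ref{lem:I}(ii) now gives \eqref{C1}.

For the second claim, choose a bounded non-increasing function $\chi\ge0$ with $\chi(\infty)=0$ and $\chi(c)\ln^2c\ge\omega(c)$ for large $c$. With $y_n=\exp(-2^n)$, put
\[
\mu=\mu_0+\sum_{n\ge1}y_n^{-1/2}\delta_{y_n},\qquad\mu_0(dy)=3\chi\Big(\frac1{2y}\Big)\frac{\ln^2y}{y}\mathbf 1_{(0,1/2)}(y)\,dy .
\]
Integrating $y^2\mu_0(dy)$ over $[1/(2c),1/c]$ shows that $c^2\Delta(c)\ge\omega(c)$ for large $c$. By dominated convergence, $\mu_0$ contributes $o(c^{-2}\ln^2c)$ to $v(c)$.

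Fix $\varepsilon\in(0,1)$ and define $c_n$ by $y_n^{-1/2}e^{-c_ny_n}=\varepsilon$. Then $c_ny_n\sim\frac12\ln c_n$, so $\mu_0$ contributes $o(y_n^2)$ to $v(c_n)$. The atoms below $y_n$ contribute $O(y_n^3)$, and those above $y_n$ at most $n\exp(-y_n^{-1/2})$. Thus $v(c_n)\sim\varepsilon y_n^2$, while $\phi'''(c_n)\ge\varepsilon y_n^3$. The upper limit in \eqref{eq:sc} is therefore at least $\varepsilon^{-1/2}$ for every $\varepsilon$, and so it is infinite. By Theorem \ref{thm:dens}, \eqref{C0} fails. Hence so does \eqref{C1}.
\end{proof}

\section{Examples and Further Discussion}\label{sec:ex}

\subsection{The formula may hold for the density but not for its derivatives}

Let $\mu=\sum_{n\ge1}\delta_{2^{-n}}$ and $q=\fb=0$. Then $\kappa(c)\asymp1$ for $c\ge1$. For all $c$ and $n$,
\[
R_c(2\pi2^n)\le\sum_{j\ge1}\big(1-\cos(2\pi2^{-j})\big)<\infty .
\]
So \eqref{C1} fails by Lemma \ref{lem:I}(i). By the Riemann--Lebesgue lemma, $\sigma(x)$ has no density for any $x$.

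Nevertheless, \eqref{C0} holds with $x_0=1$. Let $2^p\le c<2^{p+1}$ with $p\ge1$. The atoms $2^{-n}$ with $n\le p$ contribute at most $4c\sqrt{v(c)}\le C$ to $\cI_0(1,c)$. For $n=p+j$ with $j\ge1$, we have $\Pi_c(\{2^{-n}\})\le C2^{-j}$ and
\[
R_c(2\pi2^nu)\ge e^{-2}\sum_{i=0}^j\big(1-\cos(2\pi2^iu)\big).
\]
The $i$-th summand is at least $1$ when the binary digits of $u$ in places $i+1$ and $i+2$ differ. For $u$ uniform on $(0,1)$, these are independent events of probability $1/2$. Hence
\[
N_{1,c}(c+2^n)\le N_{1,c}(2\pi2^n)\le4\pi2^n\vartheta^{j},\qquad\vartheta=\tfrac12\big(1+\exp(-e^{-2})\big)<1.
\]
Summing over $j$ shows that $\cI_0(1,c)\le C$. By Theorem \ref{thm:dens}, the density of $L(t)$ has a complete saddle point expansion, although neither \eqref{A1} nor stochastic compactness at zero holds.

\subsection{Levels close to the mean}\label{subsec:counter}

Theorem 3.8 of \cite{AST} asserts that $\cE_{k,l}(x,a_*(x))\to0$ for all $k,l$, with a speed, under \eqref{A1} and \eqref{A2'}, provided that $a_*=a_*(x)\to0$ and
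\begin{equation}\label{eq:add}
x\kappa(a_*)\to\infty,\qquad\limsup_{x\to\infty}\frac{\ln(1/a_*)}{x}<\infty,\qquad e^{-\delta x}x\kappa(a_*)\to0\ \text{ for all }\delta>0 .
\end{equation}
For $K_0<2$, Theorem \ref{thm:expl}(ii) proves this with the speed $1/(x\kappa(a_*))$ and without the last two requirements. In general the assertion fails. Take
\[
\mu(dy)=y^{-3/2}\mathbf 1_{(0,1)}(y)\,dy+\sum_{j\ge1}j^{-2}\delta_{2^j}(dy).
\]
Conditions \eqref{A1} and \eqref{A2} hold. As $c\to0$, both $\kappa(c)$ and $c^3\phi'''(c)$ are of order $(\ln c)^{-2}$, so \eqref{A2'} holds too.

Let $x_0=n^{5/2}$, $c_0=4^{-n}$ and $b=2\pi2^{-n}$. The atoms $2^j$ with $j\ge n$ do not contribute to $R_c(b)$, so $R_c(b)\le Cn^{-2}$ for every $c$. If $\cI_1(32x_0,2c_0)\le C_0$, then Lemma \ref{lem:I}(i) gives $\exp(-C\sqrt n)\le C2^{-n}$, which is false for large $n$. By Theorem \ref{thm:quant}(ii), there are $x_n\in[n^{5/2},C_0n^{5/2}]$, $c_n\ge4^{-n}$ and $l_n\le2$ with
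\[
\cE_{0,l_n}(x_n,c_n)>\varepsilon_0 .
\]
Theorem \ref{thm:expl}(ii) forces $c_n\to0$. Moreover, $\eta\sqrt n\le x_n\kappa(c_n)\le Cx_n$ and $\ln(1/c_n)=o(x_n)$.

Pass to a subsequence along which $l_n=l$ is constant and $x_n$ is strictly increasing. Define $a_*(x_n)=c_n$, and $a_*(x)=1/x$ elsewhere. Then \eqref{eq:add} holds, but $\cE_{0,l}(x,a_*(x))$ does not tend to zero.

The proof in \cite{AST} treats $R_{a_*}(b)$ as bounded below by a constant for $|b|$ between a multiple of $a_*$ and a large constant. The estimate available there gives only a multiple of $b^2$. The integral $\cI_1$ accounts for this intermediate range of frequencies.

\end{document}
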